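\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\def\cls#1{\overline{#1}}
\def\D{\mathcal{D}}
\def\U{\mathcal{U}}
\def\B{\mathcal{B}}
\def\R{\mathcal{R}}
\def\Forb{\mathcal{P}}
\def\myB{\B^{\star}_{\gamma}}
\def\wit{\operatorname{wit}}
\def\fir{\operatorname{fir}}
\def\vio{\operatorname{vio}}

\begin{document}

\title[General Entailment among Association Rules]{Minimum-Size Bases, Deduction Schemes, and Complexity of General Entailment among Association Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of association rules entails another rule, at confidence threshold $\gamma$, if no dataset satisfies the former and fails the latter. Bases of minimum size are known when each redundant rule must follow from a single partial premise. We remove this restriction. For every $\gamma\in(0,1)$, every set of rules has a unique irredundant basis under general entailment, and this basis is contained in every equivalent set of rules. For a dataset, it can be computed in time polynomial in the size of the closure lattice. Its size can stay constant while the single-premise bases grow exponentially. We then prove that entailments needing exactly $k\geq2$ premises exist if and only if $\gamma\geq1/k$, and that no calculus with boundedly many premises per step is complete, at any threshold. Finally, we determine the complexity of entailment. It is coNP-complete at every fixed rational threshold. With $k$ premises, it is decidable in polynomial time if $\gamma\geq1-1/k-1/k^3$ or $\gamma\leq1/k+O(1/k^2)$, and both exponents, $3$ and $2$, are optimal unless $\mathrm{P}=\mathrm{NP}$.
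\end{abstract}

\maketitle

\section{Introduction}

An association rule $X\to Y$ holds in a dataset at confidence threshold $\gamma$ when at least a fraction $\gamma$ of the transactions containing $X$ also contain $Y$. Usually far too many rules hold for anyone to read them, and one looks for a basis: a short list from which the others follow. How short it can be depends on which inferences are allowed.

Balc\'azar \cite{Bal} settled the case in which each rule must follow from one rule of the basis. The representative rules of \cite{AgYu,Krysz} then have minimum size. If full-confidence implications are available as background knowledge, so does his closure-based basis $\myB$. He also found that two partial rules may jointly entail a third that follows from neither, and characterized when this happens. He asked for minimum-size bases under entailment from any number of premises, and conjectured that at most $n$ premises are ever needed when $\gamma<n/(n+1)$.

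The strongest subsequent results that we know of are due to Atserias, Balc\'azar, and Piceno \cite{AB,ABP}. Adapting a duality lemma of Paris and Simmonds \cite{PS}, they characterize entailment from $k$ premises. For $\gamma<1/k$ it reduces to entailment from one premise. For $\gamma\geq1-1/k$ it is described by set-theoretic conditions on some subset of the premises, which places the problem in NP. In between, it depends on a critical threshold defined by a minimax problem. Their algorithms are exponential either in $k$ or in the number of items, and they leave open whether an efficient one exists. Hardness results are known in probabilistic logic \cite{GKP,Luk}, but they use upper bounds on probabilities, or negation, and neither is available here. For rules with individual support and confidence bounds, \cite{Bor} gives a polynomial-space algorithm.

Our first contribution is the basis that \cite{Bal} asks for (Theorem~\ref{basis}). It consists of the rules that do not follow from all the others; the point is that all the remaining rules can be discarded \emph{simultaneously}. The result holds for every $\gamma\in(0,1)$, every set of rules, and every set of background implications. No equivalent description is shorter, even one made of arbitrary linear inequalities on supports. The saving over the optimal bases of \cite{Bal} can be large: at each rational threshold $p/q$, there are datasets on $n+q+1$ items where those bases have at least $2^n$ rules and ours has at most $3^q$ (Theorem~\ref{gap}).

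Next, we consider how many premises an entailment may need. An example in \cite{AB,ABP} needs three at $\gamma\approx0.57$, and thus already contradicts the conjecture above. We give the exact answer: entailments needing $k\geq2$ premises exist precisely when $\gamma\geq1/k$ (Theorem~\ref{arity}). The same construction shows that no finite family of deduction schemes of the kind given in \cite{Bal} is complete for general entailment, whatever the threshold.

Last, we classify the decision problem (Theorem~\ref{complexity}). The high range $\gamma\geq1-1/k$ of \cite{ABP} turns out to be decidable in polynomial time. This persists down to $1-1/k-1/k^{3}$, but the problem is coNP-complete once we allow $1-1/k-1/k^{3-\varepsilon}$. A similar transition, with exponent $2$, takes place just above $1/k$. At every fixed rational threshold, the problem is coNP-complete.

\section{Preliminaries}

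We follow the notation of \cite{Bal}. Itemsets are subsets of a finite set $\U$ of items, and juxtaposition denotes union. A dataset is a finite multiset of itemsets, called transactions, and the support $s(X)$ is the number of transactions that include $X$. Throughout,
\[
0<\gamma<1,\qquad \delta=1-\gamma .
\]
The rule $X\to Y$ \emph{holds} if $s(XY)\geq\gamma s(X)$.

We fix a set $\B$ of implications, possibly empty. An itemset is \emph{closed} if it satisfies $\B$, and $\cls X$ is the least closed superset of $X$. The set $\U$ is always closed. We only consider datasets that satisfy $\B$, that is, those whose transactions are closed.

A set $\Sigma$ of rules \emph{entails} a rule $r$ if $r$ holds in every such dataset in which all of $\Sigma$ holds. The entailment is \emph{proper} if it fails for all proper subsets of $\Sigma$. Two sets of rules are \emph{equivalent} if each entails all the rules of the other. A rule $X\to Y$ is \emph{trivial} if $Y\subseteq\cls X$; it then holds in every dataset. The rule $X_1\to Y_1$ \emph{covers} $X_0\to Y_0$ if $X_1\subseteq X_0$ and $X_0Y_0\subseteq X_1Y_1$; it then entails it.

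A closed set $Z$ \emph{fires} the rule $r=(X\to Y)$ if $X\subseteq Z$. If so, it \emph{witnesses} $r$ when $Y\subseteq Z$, and \emph{violates} $r$ otherwise. As in \cite{ABP}, put
\[
w_r(Z)=\begin{cases}\delta&\text{if $Z$ witnesses $r$,}\\ -\gamma&\text{if $Z$ violates $r$,}\\ 0&\text{if $Z$ does not fire $r$.}\end{cases}
\]
Viewing a dataset as a vector $x$ of multiplicities of closed sets, $r$ holds exactly when $w_r\cdot x\geq0$. The vector $w_r$ determines $\cls X$ and $\cls{XY}$, as the least closed sets of nonzero and of positive weight respectively, and it is determined by them. We identify rules that have the same vector. Note that $w_r(\U)=\delta>0$ for every $r$.

\begin{defi}
Let $r_0=(X_0\to Y_0)$ be nontrivial, and let $r_i=(X_i\to Y_i)$, for $1\leq i\leq k$, be premises. Write $w_i$ for $w_{r_i}$.
\begin{enumerate}[(1)]
\item Premise $r_i$ is \emph{relevant} if $X_i\subseteq\cls{X_0}$ and $Y_0\subseteq\cls{X_0Y_i}$.
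\item A closed set $Z$ is \emph{outer} if $X_0\not\subseteq Z$.
\item A \emph{certificate} is a nonzero vector $\lambda\geq0$, indexed by the relevant premises, such that $\sum_i\lambda_iw_i(Z)\leq0$ for every outer $Z$.
\item A \emph{refutation} is a real vector $x\geq0$, supported on outer sets, such that $w_i\cdot x>0$ for every relevant $r_i$.
\end{enumerate}
\end{defi}

Let $\wit(Z)$, $\fir(Z)$, and $\vio(Z)$ denote the total $\lambda$-weight of the premises that $Z$ witnesses, fires, and violates. We will often use
\begin{equation}\label{forms}
\sum_i\lambda_iw_i(Z)=\wit(Z)-\gamma\fir(Z)=\delta\fir(Z)-\vio(Z).
\end{equation}
Outer sets that witness no relevant premise can be ignored, both in certificates and in refutations.

The following lemma restates the characterization of \cite{ABP}. We include a short proof.

\begin{lem}\label{criterion}
For a nontrivial conclusion, entailment holds if and only if there is a certificate, and if and only if there is no refutation.
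\end{lem}

\begin{proof}
By Ville's theorem of the alternative, a form of Farkas' lemma \cite{Sch}, there is either a certificate or a refutation, and not both.

Let $\lambda$ be a certificate, scaled so that $\sum\lambda_i=1$. We check that $w_0\geq\sum\lambda_iw_i$, which gives entailment. On outer sets $w_0$ vanishes, and the inequality is the definition of certificate. On sets that witness $r_0$, the weight $w_0$ takes the largest possible value $\delta$. A set that violates $r_0$ violates every relevant premise, and both sides equal $-\gamma$.

Conversely, assume entailment. No real $x\geq0$ satisfies $w_0\cdot x<0$ and $w_i\cdot x\geq0$ for all $i\geq1$. Indeed, a small extra weight on $\U$ would make all these inequalities strict, and a rational approximation would then yield a counterexample dataset. By Farkas' lemma, $w_0\geq\sum\lambda_iw_i$ for some $\lambda\geq0$ indexed by all the premises.

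Evaluating at $\U$ gives $\sum\lambda_i\leq1$. Evaluating at $\cls{X_0}$, where $w_0=-\gamma$, then forces $\sum\lambda_i=1$ and shows that $\cls{X_0}$ fires every $r_i$ with $\lambda_i>0$. For such an $i$, the right-hand side at $\cls{X_0Y_i}$ is at least $\lambda_i-\gamma>-\gamma$, so that $Y_0\subseteq\cls{X_0Y_i}$. Hence $\lambda$ is supported on relevant premises, and it is a certificate.
\end{proof}

In particular, $r_i$ alone entails $r_0$ exactly when it is relevant and $\cls{X_iY_i}$ is not outer. We record a consequence, whose last assertion is also in \cite{ABP}.

\begin{lem}\label{small}
Assume that $k$ premises entail a nontrivial $r_0$, but none of them does so alone. If an outer set witnesses $j$ relevant premises, then $(k-j+1)\gamma\geq1$. In particular, $\gamma\geq1/k$.
\end{lem}

\begin{proof}
Take a certificate with $\sum\lambda_i=1$. By \eqref{forms}, $\wit(Z)\leq\gamma$ for each outer $Z$. For relevant $r_i$, the set $\cls{X_iY_i}$ is outer, so $\lambda_i\leq\gamma$. If an outer set witnesses $j$ relevant premises, adding up the weights gives $1\leq\gamma+(k-j)\gamma$. Some outer set has $j\geq1$, whence $k\gamma\geq1$.
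\end{proof}

Most of our constructions are \emph{standard instances}. In these, $\B=\emptyset$, a special item $b$ occurs in the consequent of every premise and in no antecedent, and the conclusion is $\U-\{b\}\to b$. All premises are then relevant, and the only outer sets that matter are the proper subsets of $\U$ that contain $b$.

\section{Optimum-Size Basis for General Entailment}

Testing each rule against all the others, and then deleting at once all those found redundant, is unsafe for classical implications, because two of them may each be redundant thanks to the other. Below confidence $1$ it is safe.

\begin{defi}
For a set $\R$ of nontrivial rules, $\R^\sharp$ is the set of those $r\in\R$ that are not entailed by $\R-\{r\}$.
\end{defi}

\begin{thm}\label{basis}
For every $\gamma\in(0,1)$, every $\B$, and every set $\R$ of nontrivial rules:
\begin{enumerate}[\em(1)]
\item $\R^\sharp$ is equivalent to $\R$.
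\item Every set of rules equivalent to $\R$ contains $\R^\sharp$. Hence $\R^\sharp$ is the only irredundant such set, and the only one of minimum size.
\item If a finite system $\Phi$ of inequalities $u\cdot x\geq0$ is satisfied by the same datasets as $\R$, then each $w_r$ with $r\in\R^\sharp$ has a positive multiple among the vectors $u$ of $\Phi$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Sigma$ be an inclusion-minimal subset of $\R$ equivalent to $\R$. We prove (3) and (2) for $\Sigma$, by the usual argument for the facets of a full-dimensional polyhedron \cite{Sch}, and then show that $\Sigma=\R^\sharp$.

Let $K$ and $K'$ be the cones of nonnegative real solutions of $\Sigma$ and of $\Phi$. Choose $x^\circ$ with all coordinates positive, and with a coordinate at $\U$ so large that $w_r\cdot x^\circ>0$ for all $r\in\Sigma$. Then $x^\circ$ is interior to $K$. The two cones have the same integer points, hence the same rational points. A closed convex set with nonempty interior is the closure of its rational points. This gives first $K\subseteq K'$, and then $K=K'$.

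Fix $r\in\Sigma$. By minimality, some dataset $x'$ satisfies $\Sigma-\{r\}$ and fails $r$. The open segment from $x^\circ$ to $x'$ contains a point $y$ with $w_r\cdot y=0$. All coordinates of $y$ are positive, and $w_{r'}\cdot y>0$ for the other $r'\in\Sigma$. Thus, near $y$, the cone $K$ coincides with the half-space $w_r\cdot x\geq0$.

Since $y$ has positive coordinates and lies on the boundary of $K'$, some nonzero vector $u$ of $\Phi$ satisfies $u\cdot y=0$. If $w_r\cdot v\geq0$, then $y+\eta v\in K'$ for small $\eta>0$, so $u\cdot v\geq0$. Therefore $u$ is a positive multiple of $w_r$, which is (3) for $\Sigma$. If $u$ is itself the vector of a rule, comparing values at $\U$ gives $u=w_r$. Hence every set of rules equivalent to $\R$ contains $\Sigma$.

Finally, if $r\in\Sigma$, then $\R-\{r\}$ is not equivalent to $\R$, so $r\in\R^\sharp$. If $r\in\R-\Sigma$, then $r$ is entailed by $\Sigma\subseteq\R-\{r\}$, so $r\notin\R^\sharp$.
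\end{proof}

By part (3), nothing is gained by allowing negated items in the basis, or a different threshold for each rule. Since $\R$ is arbitrary, the theorem also applies to the rules mined under a support bound.

Recall that the representative rules of a dataset $\D$ are the nontrivial rules that hold in $\D$ and are covered by no other rule that holds, taking $\B=\emptyset$. The basis $\myB$ is defined in the same way among the rules $X\to Y$ with $X\subset Y$ both closed, taking for $\B$ all the implications true in $\D$. Each of these bases is equivalent, in its own setting, to the set of all rules that hold in $\D$ \cite{Bal}.

\begin{cor}\label{compute}
Let $\B$ be a basis for the implications true in $\D$, and let $\R$ be the set of nontrivial rules that hold in $\D$. Then $\R^\sharp=(\myB)^\sharp\subseteq\myB$. For rational $\gamma$, this basis is computable in polynomial time from $\gamma$ and the lattice of all closed sets with their supports.
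\end{cor}

\begin{proof}
By Theorem~\ref{basis}, equivalent sets of rules have the same basis. With $N$ closed sets there are at most $N^2$ rules. By Lemma~\ref{criterion}, each of them is tested by a linear program of size polynomial in $N$.
\end{proof}

The implications and the partial rules can be minimized independently. Indeed, any single transaction, together with enough copies of $\U$, satisfies all rules at threshold $\gamma$. So partial rules never help to derive a full-confidence implication, and the Guigues--Duquenne basis \cite{GD} together with $\R^\sharp$ is a shortest joint description of both kinds of rules.

\subsection{Comparison with the Single-Premise Bases}

Experiments reported in \cite{Bal} found few cases of entailment from two premises. In the worst case, however, general entailment accounts for nearly all of the single-premise bases.

\begin{thm}\label{gap}
Let $\gamma=p/q$ in lowest terms, and let $n\geq1$. There is a dataset on $n+q+1$ items, in which every itemset is closed, whose set $\R$ of nontrivial rules satisfies $|\R^\sharp|\leq3^q$, whereas the representative rules and $\myB$ have at least $2^n$ members.
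\end{thm}

\begin{proof}
Let $\U$ be the disjoint union of $A$, $F$, and $\{b\}$, where $|A|=q$ and $|F|=n$, and fix $a_0\in A$. For $S\subseteq F$ put $\mu(S)=p(3q+1)^{n-|S|}$. Let $\mu=\mu(\emptyset)$ and $H=5q\mu$. The dataset consists of:
\begin{itemize}
\item one copy of $\U-\{b\}$;
\item $p(3q)^{n-|T|}$ copies of $AbT$, for each $T\subseteq F$;
\item $H$ copies of $\U-\{a\}$ for each $a\in A-\{a_0\}$, and $H-\mu+p$ copies of $\U-\{a_0\}$.
\end{itemize}
Every set that misses exactly one item is a transaction. Hence all itemsets are closed, and $\myB$ coincides with the representative rules. With brackets denoting truth values, the supports are
\begin{equation}\label{supp}
s(W)=|A-W|\,H-[a_0\notin W](\mu-p)+\mu(W\cap F)+[b\notin W].
\end{equation}
In particular, $s(W)$ differs from $|A-W|\,H$ by at most $2\mu$.

For $J\subseteq A$ with $|J|=q-p$, let $W_J=JbF$ if $a_0\in J$, and $W_J=Jb$ otherwise. In both cases $s(W_J)=pH+p$, whereas $s(\emptyset)=qH+p+1$. As $q\geq p+1$, the rule $\emptyset\to W_J$ holds.

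These rules entail $AS\to b$, for every $S\subseteq F$. To see it, give them equal weights. They are all relevant, and every set fires them all. An outer set misses an item of $AF$, and each such item lies in a fraction $(q-p)/q$ of the sets $W_J$. So an outer set witnesses at most a fraction $\gamma$ of the rules, and we have a certificate.

Now let $X\to W$, with $X\subset W$, be any rule that holds. Put $\alpha=|A-X|$ and $\beta=|A-W|$. By \eqref{supp}, $s(W)-\gamma s(X)$ differs from $(\beta-\gamma\alpha)H$ by at most $4\mu<H/q$. Since $\beta-\gamma\alpha$ is a multiple of $1/q$, we have $\beta\geq\gamma\alpha$. There are three cases.

\smallskip\noindent{\sl Case A}: $\alpha=0$. If $W\cap F\neq X\cap F$, then \eqref{supp} bounds the confidence by $2/(3q+1)<\gamma$. So the rule is $AS\to b$ for some $S\subseteq F$.

\smallskip\noindent{\sl Case B}: $\beta>\gamma\alpha$. By the same estimate, the rule $X\cap A\to(W\cap A)bF$ holds, and it covers $X\to W$.

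\smallskip\noindent{\sl Case C}: $\beta=\gamma\alpha>0$. Then $\alpha=q$ and $\beta=p$. Let $J=W\cap A$. If $a_0\notin J$ and $W\cap F\neq\emptyset$, then \eqref{supp} gives
\[
s(W)-\gamma s(X)\leq-\delta\mu+p+\frac{\mu}{3q+1}+1\leq-\frac{\mu}{q}+\frac{3\mu}{3q+1}<0,
\]
which is impossible. Hence $W\subseteq W_J$, and $\emptyset\to W_J$ covers the rule.

\smallskip
The covering rules in Cases B and C depend only on the pair $X\cap A\subseteq W\cap A$. Together with the rules $\emptyset\to W_J$, they number at most $3^q$ and entail all of $\R$. Thus $|\R^\sharp|\leq3^q$.

On the other hand, a rule that holds and covers $AS\to b$ has $\beta=0$, so it falls under Case A. It is therefore $AS'\to b$ with $S'\subseteq S\subseteq S'$. Hence all $2^n$ rules $AS\to b$ are representative.
\end{proof}

\section{Deduction Schemes and the Number of Premises}

Two premises can be properly combined only when $\gamma\geq1/2$ \cite{Bal}. We now find the corresponding range for every $k$. In particular, the remark in \cite{Bal} that extends the absence of proper entailments below $1/2$ to more than two premises does not hold; the two-premise theorem proved there is unaffected.

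\begin{thm}\label{arity}
Let $k\geq2$ and $\gamma\in(0,1)$. There is a proper entailment from $k$ premises at threshold $\gamma$ if and only if $\gamma\geq1/k$. In that case, there is one with $\B=\emptyset$ on $k+1$ items.
\end{thm}

\begin{proof}
Necessity is in Lemma~\ref{small}. For sufficiency, let $t=\delta/\gamma$, so that $0<t\leq k-1$.

Take a set $I$ of $k$ indices, and sets $N(i)\subseteq I-\{i\}$ to be specified below. Let $\U=\{a_i:i\in I\}\cup\{b\}$, and consider the standard instance with premises
\[
r_i:\quad\{a_l: l\neq i,\ l\notin N(i)\}\to\U-\{a_i\}\qquad(i\in I).
\]
The only outer set that witnesses $r_l$ is $\U-\{a_l\}$, and this set violates $r_i$ exactly when $l\in N(i)$. By Lemma~\ref{criterion}, the premises indexed by $L\subseteq I$ fail to entail the conclusion exactly when the system
\begin{equation}\label{system}
t\,x_i>\sum_{l\in N(i)\cap L}x_l\qquad(i\in L)
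\end{equation}
has a nonnegative solution. We want \eqref{system} to be unsolvable for $L=I$, and solvable whenever one index is deleted.

Let $d=\lceil t\rceil$ and $m=k-d\geq1$. We use a variant of the expansion of a number in the real base $t$ \cite{Ren}. Put $e_1=t-d+1$ and
\[
c_j=\lceil te_j\rceil-1,\quad e_{j+1}=te_j-c_j\quad(1\leq j<m),\qquad c_m=\lceil te_m\rceil .
\]
Then $0<e_j\leq1$ and $0\leq c_j\leq d$ for all $j$. Let $I=C\cup\{u_1,\dots,u_m\}$ with $|C|=d$. For $i\in C$, let $N(i)=(C-\{i\})\cup\{u_1\}$. Let $N(u_j)$ consist of $c_j$ elements of $C$ and, if $j<m$, of $u_{j+1}$.

\smallskip\noindent{\sl No index is deleted.} Define $v_i=1$ on $C$ and $v_{u_j}=e_j$. By construction, $tv_i\leq\sum_{l\in N(i)}v_l$ for all $i$. A solution $x$ of \eqref{system} would be positive, so we could scale it to have $x\geq v$ with equality at some $i$. Then $tv_i=tx_i>\sum_{l\in N(i)}x_l\geq tv_i$, a contradiction.

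\smallskip\noindent{\sl The index $u_j$ is deleted.} Put $x_i=1$ on $C$, and $x_{u_i}=e_i-\eta(t+1)^i$ for $i<j$, with $\eta>0$ small. The inequalities for $C$ hold, because $u_1$ is either deleted or has a value below $e_1$. Those for $u_i$ with $i<j-1$ hold because $(t+1)^{i+1}>t(t+1)^i$. The one for $u_{j-1}$, if $j>1$, holds because $te_{j-1}>c_{j-1}$. None of them involves $u_{j+1},\dots,u_m$. We finish by choosing $x_{u_m},\dots,x_{u_{j+1}}$ large enough, in this order.

\smallskip\noindent{\sl An index of $C$ is deleted.} If $d=1$, choose $x_{u_m},\dots,x_{u_1}$ large enough, in this order. Otherwise $t>1$, and we pick $\eta$ with $1/t<\eta<1$. Put $x_i=1$ on the rest of $C$, and $x_{u_j}=e_j+\eta$. The required inequalities follow from
\[
d-2+e_1+\eta<t,\qquad c_j+e_{j+1}+\eta<t(e_j+\eta),\qquad c_m<te_m+1<t(e_m+\eta).\qedhere
\]
\end{proof}

A proper entailment from many premises might still be derivable by a chain of smaller steps. In these instances it is not.

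\begin{thm}\label{nocalculus}
Fix any $\gamma\in(0,1)$. No sound calculus with a bounded number of partial premises per inference step is complete for entailment at threshold $\gamma$, even for $\B=\emptyset$.
\end{thm}

\begin{proof}
Take $k\geq1/\gamma$ larger than the bound, and consider the premises $r_i$ just constructed. Let $\Gamma$ be the set of rules entailed by some single $r_i$. It contains the premises and the trivial rules, but not the conclusion. It suffices to show that anything entailed by fewer than $k$ members of $\Gamma$ lies in $\Gamma$.

Let $X_0\to Y_0$ be such a rule, and assume it is nontrivial. It is entailed by a proper subset of the $r_i$, so it has a certificate whose support $L$ is a proper subset of $I$. If $a_i\in X_0$ for all $i\in L$, then all the sets $\U-\{a_i\}$ with $i\in L$ are outer for this rule. A solution of \eqref{system} is then a refutation for the premises in $L$, which is impossible. So $X_0\subseteq\U-\{a_i\}$ for some $i\in L$. As $r_i$ is relevant, it entails $X_0\to Y_0$ by itself.
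\end{proof}

Paris and Simmonds \cite{PS} proved a theorem of this kind for consequence relations among arbitrary Boolean formulas. Theorem~\ref{nocalculus} shows that conjunctions of positive items suffice, at each individual threshold.

\section{Deciding General Entailment}

An instance consists of $\B$, a list of $k$ premises, a conclusion, and a rational $\gamma\in(0,1)$ written in binary.

\begin{thm}\label{complexity}
Fix an integer $d\geq0$ and a real $\varepsilon>0$.
\begin{enumerate}[\em(1)]
\item Entailment is decidable in polynomial time on the instances with $\gamma\geq1-1/k-1/k^3$, and on those with $\gamma\leq1/k+d/k^2$.
\item It is coNP-complete on the instances with $\gamma\geq1-1/k-1/k^{3-\varepsilon}$, and on those with $\gamma\leq1/k+1/k^{2-\varepsilon}$.
\item It is coNP-complete at every fixed rational $\gamma\in(0,1)$.
\end{enumerate}
The hardness results hold already for $\B=\emptyset$.
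\end{thm}

Closures are computable in polynomial time, so we may assume that the conclusion is nontrivial. Membership in coNP follows as in \cite{GKP}. If a refutation exists, then the system $w_i\cdot x\geq1$, $x\geq0$, over the relevant premises and the outer sets, has a basic solution. This solution uses at most $k$ outer sets. We guess them and solve the resulting linear program. The rest of the proof occupies the next three subsections.

\subsection{Polynomial-Time Ranges}

\begin{proof}[Proof of (1) for high thresholds]
Let $\kappa=1/\delta$. The hypothesis says that $\kappa\geq k^3/(k^2+1)$, that is,
\begin{equation}\label{kappa}
k-\kappa\leq k/(k^2+1)<1 .
\end{equation}

Call a set $L$ of relevant premises \emph{guarded} if every outer set that witnesses a member of $L$ also violates a member of $L$. This is a variant of the homogeneity condition of \cite{ABP}. The support of any certificate is guarded.

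The largest guarded set can be found by a deletion procedure, similar to the consistency test for defaults in \cite{GP}. Start with $L$ equal to the set of relevant premises. For $r_i\in L$, close $X_iY_i$ under $\B$ and under the members of $L$, read as implications. The result is the least closed set that witnesses $r_i$ and violates nothing in $L$. If it is outer, then $r_i$ belongs to no guarded subset of $L$, and we delete it. When no deletion applies, $L$ is guarded and contains all the guarded sets.

If $L$ is empty, there is no certificate. If $0<|L|\leq\kappa$, give weight $1$ to each member of $L$. An outer set either fires no member, or has $\delta\fir(Z)-\vio(Z)\leq|L|/\kappa-1\leq0$. So entailment holds. This already covers the range $\gamma\geq1-1/k$.

By \eqref{kappa}, the remaining case is $|L|=k$ and $k-1<\kappa<k$, and then $\kappa(k-\kappa)<1$. For each $i$, test whether some outer set violates $r_i$ and witnesses all the other premises. It suffices to examine the closure of $X_i\cup\bigcup_{j\neq i}X_jY_j$, the least candidate.

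If such a set exists for every $i$, give weight $1$ to each of these $k$ sets. Every premise then has $w_i\cdot x=k\delta-1>0$, so we have a refutation.

If there is no such set for some $i$, put $\lambda_i=\kappa-k+1$ and $\lambda_j=1$ for $j\neq i$. The total weight is $\kappa$. Let $Z$ be an outer set that witnesses some premise, and hence violates some premise. If it violates an $r_j$ with $j\neq i$, then \eqref{forms} is at most $\delta\kappa-1=0$. Otherwise it violates only $r_i$, and so fails to fire some other premise. Then \eqref{forms} is at most
\[
\delta(\kappa-1)-\lambda_i=k-\kappa-1/\kappa<0 .
\]
Hence $\lambda$ is a certificate.
\end{proof}

\begin{proof}[Proof of (1) for low thresholds]
The hypothesis implies $(k-d)\gamma\leq1$. First test whether a single premise entails the conclusion, and assume that none does. By Lemma~\ref{small}, entailment requires that no outer set witness $d+2$ relevant premises. We check this by computing the closure of $\bigcup_{i\in S}X_iY_i$ for every set $S$ of $d+2$ relevant premises, and we reject if one of them is outer.

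Otherwise, let $Z$ be outer, and let $S$ be the set of relevant premises that it witnesses, so that $|S|\leq d+1$. The closure $Z'$ of $\bigcup_{i\in S}X_iY_i$ is contained in $Z$. It is outer, it witnesses the same relevant premises, and it fires no additional ones. So the certificate inequality for $Z'$ implies the one for $Z$. Thus the existence of a certificate is a linear program with $O(k^{d+1})$ constraints.
\end{proof}

\subsection{Hardness near Both Ends}

All our reductions produce standard instances. They start from vertex cover, or from graph coloring with a fixed number of colors, at least three; these problems are NP-complete \cite{GJ}. Positive instances are mapped to failures of entailment.

\begin{proof}[Proof of (2) for high thresholds]
Given a graph $(V,E)$ and $h\leq|V|$, we ask for a vertex cover of size $h$. Let $g=|E|+h+1$, and let $k$ be the least integer that is at least $|V|+|E|+3$ and at least $(2g+2)^{1/\varepsilon}$. Put
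\[
\kappa=k-\frac{g+1}{k},\qquad\delta=\frac1\kappa .
\]
Since $g+1<k$, we have $k-1<\kappa<k$ and
\begin{equation}\label{window}
g<\kappa(k-\kappa)<g+1 .
\end{equation}
Moreover $\delta-1/k=(g+1)/(k^2\kappa)\leq(2g+2)/k^3\leq k^{\varepsilon-3}$, so the threshold is in the required range.

The items are the vertices and $b,c,a_1,\dots,a_{k-1}$. The last premise is $r_k=(\emptyset\to cb)$. Each premise $r_j$ with $j<k$ has its own item $a_j$, and they are as follows:
\begin{itemize}
\item an \emph{edge premise} $uv\to c\,a_jb$ for each edge $uv$;
\item a \emph{vertex premise} $v\to a_jb$ for each vertex $v$;
\item one premise $c\to Va_jb$;
\item $\emptyset\to a_jb$ for all remaining $j$.
\end{itemize}

Suppose that $C$ is a vertex cover of size $h$. The set $Z_k=\U-Cc$ violates only $r_k$. It fails to fire exactly $g$ premises: the edge premises, $h$ vertex premises, and the one with antecedent $c$. For $j<k$, the set $Z_j=\U-\{a_j\}$ fires every premise and violates only $r_j$.

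Give $Z_j$ weight $1-\delta$ if $Z_k$ does not fire $r_j$, and give weight $1$ to all the other $Z_j$, including $Z_k$. The total weight is $T=k-g\delta$. A premise fired by $Z_k$ has $w_j\cdot x=\delta T-1$. Any other premise has $w_j\cdot x=\delta(T-1)-(1-\delta)=\delta T-1$ as well. By \eqref{window}, $T>\kappa$, so this is a refutation.

Suppose instead that every vertex cover has more than $h$ vertices. Put $\lambda_k=\kappa-k+1$ and $\lambda_j=1$ for $j<k$, for a total of $\kappa$. Let $Z\neq\U$ contain $b$. If $Z$ violates some $r_j$ with $j<k$, then \eqref{forms} is at most $\delta\kappa-1=0$.

Otherwise $c\notin Z$. Indeed, $c\in Z$ would force $V\subseteq Z$, then $a_j\in Z$ for all $j$, and so $Z=\U$. Hence $Z$ violates $r_k$. It also contains no edge, so $V-Z$ is a vertex cover, and $Z$ fails to fire at least $g+1$ premises of weight $1$. Then \eqref{forms} is at most
\[
\delta(\kappa-g-1)-\lambda_k=k-\kappa-(g+1)/\kappa<0
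\]
by \eqref{window}. So $\lambda$ is a certificate.
\end{proof}

\begin{proof}[Proof of (2) for low thresholds]
Let $G=(V,E)$ have $n\geq2$ vertices. Form the graph $G'$ on $N=V\times\{1,2,3\}$ in which $(v,i)$ is adjacent to $(v,j)$ for $i\neq j$, and to $(u,i)$ for $uv\in E$. If $G$ is $3$-colorable, the three cyclic shifts of a coloring partition $N$ into three independent sets. Otherwise, every independent set of $G'$ has at most $n-1$ elements.

Let $m$ be the least integer that is at least $4n$, at least $|E(G')|+1$, and at least $(6n)^{1/\varepsilon}$. Put
\[
k=m+3n,\qquad\kappa=m+\frac{3}{m-3},\qquad\gamma=\frac1\kappa .
\]
Then $m<\kappa<m+1$, and $\gamma-1/k<3n/(mk)\leq6n/k^2\leq k^{\varepsilon-2}$.

The items are $b$, the elements of $N$, and those of $A=\{a_1,\dots,a_m\}$. Let $P_1=\emptyset$, and let $P_2,\dots,P_m$ list all the edges of $G'$, with repetitions. The premises are
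\[
r_e:\ \emptyset\to eAb\quad(e\in N),\qquad\qquad r_j:\ P_j\to\U-\{a_j\}\quad(1\leq j\leq m).
\]
Only two kinds of outer sets witness a premise. The set $\U-\{a_j\}$ fires all premises and witnesses only $r_j$. For $S\subset N$, the set $AbS$ witnesses exactly the $r_e$ with $e\in S$. It fires all the $r_e$, as well as the $r_j$ with $P_j\subseteq S$.

Suppose that $G$ is $3$-colorable. Give weight $1$ to $\U-\{a_j\}$ for $j\geq2$. Give weight $z$ to $\U-\{a_1\}$, and to $AbS$ for each of the three independent sets $S$. This is a refutation provided that
\[
1>\gamma(m-1+z)\qquad\text{and}\qquad z>\gamma(m-1+4z).
\]
The first condition is for the $r_j$ with $j\geq2$, and the second is for the other premises. Together they say that $(m-1)/(\kappa-4)<z<\kappa-m+1$. Such a $z$ exists, since
\[
(\kappa-m+1)(\kappa-4)-(m-1)=(\kappa-m)(\kappa-3)-3>0 .
\]

Suppose that $G$ is not $3$-colorable. Give weight $1$ to each $r_j$, and weight $\gamma/(n-1)$ to each $r_e$. The certificate inequality at $\U-\{a_j\}$ reads $1\leq\gamma\bigl(m+3n\gamma/(n-1)\bigr)$, that is, $\kappa(\kappa-m)\leq3n/(n-1)$. It holds because $m\geq4n$ gives
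\[
\kappa(\kappa-m)\leq\frac{3(m+1)}{m-3}\leq\frac{3n}{n-1}.
\]
If $S$ spans $\ell$ edges, deleting an endpoint of each shows that $|S|\leq n-1+\ell$. Hence
\[
\wit(AbS)=\frac{\gamma|S|}{n-1}\leq\gamma(1+\ell)\leq\gamma\fir(AbS),
\]
and we have a certificate.
\end{proof}

\subsection{Hardness at a Fixed Threshold}

Averaging a coloring over permutations of the colors is a known device in probabilistic satisfiability \cite{GKP,Luk}. There, illegal combinations are simply given probability zero. Our rules cannot forbid anything, since they are all satisfied by adding copies of $\U$. We use instead a gadget that makes illegal combinations rare in every refutation.

\begin{proof}[Proof of (3)]
Write $\gamma=p/q$ with $q\geq3$, not necessarily in lowest terms, and let $\rho=\gamma/\delta$. A rule has $w_r\cdot x>0$ exactly when the weight that witnesses it exceeds $\rho$ times the weight that violates it.

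We reduce from coloring a graph $G=(V,E)$, on $n$ vertices, with $\binom qp\geq3$ colors. The colors are the $p$-subsets of $[q]=\{1,\dots,q\}$. Let $N=V\times[q]$. The family $\Forb$ of \emph{illegal} sets consists of the sets $\{v\}\times C$ with $|C|=p+1$, and the sets $\{u,v\}\times C$ with $uv\in E$ and $|C|=p$. A subset of $N$ that includes no illegal set has at most $np$ elements. Those with exactly $np$ elements are the proper colorings of $G$.

Let $M=\lceil nq|\Forb|/\rho^3\rceil$, which is polynomial in $n$. The items are $b$, the elements of $N$, and those of $T=\{a,c,d_1,\dots,d_M\}$. The premises are
\begin{align*}
r_e&:\ T-\{c\}\to eb&&(e\in N),\\
r_*&:\ a\to(T-\{c\})\,b,\\
f_P&:\ Pd_1\cdots d_M\to\U-\{a\}&&(P\in\Forb),\\
g_j&:\ T-\{a,d_j\}\to\U-\{d_j\}&&(1\leq j\leq M).
\end{align*}
Only three kinds of outer sets witness a premise.
\begin{itemize}
\item A \emph{main} set is a set $Z\neq\U$ that includes $(T-\{c\})\,b$. It witnesses $r_*$ and the $r_e$ with $e\in Z$, and nothing else. It violates the other $r_e$, and the $f_P$ with $P\subseteq Z$. If $c\notin Z$, it fires no further premise.
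\item The set $\U-\{a\}$ witnesses all the $f_P$, violates all the $g_j$, and fires nothing else.
\item The set $\U-\{d_j\}$ witnesses $g_j$, violates $r_*$, and fires nothing else.
\end{itemize}

Suppose that $S\subseteq N$ is a proper coloring. Spread weight $1-\eta$ evenly over the main sets $(T-\{c\})\,b\,\pi(S)$, where $\pi$ ranges over the permutations of $[q]$, acting on second coordinates. Give weight $\eta$ to the main set $\U-\{c\}$, weight $2\rho\eta$ to $\U-\{a\}$, and weight $4\rho^2\eta$ to each $\U-\{d_j\}$.

Each $r_e$ is fired with weight $1$ and witnessed with weight $\gamma(1-\eta)+\eta>\gamma$. Each $f_P$ and each $g_j$ is witnessed with $2\rho$ times the positive weight that violates it. Finally, $r_*$ needs $1>4\rho^3M\eta$, which holds for small $\eta>0$. So we have a refutation.

Conversely, take a refutation supported on the three kinds of sets. Only main sets witness $r_*$, so we may scale it to give them total weight $1$, and regard it as a probability distribution on them. Let $\alpha$ and $\beta_j$ be the weights of $\U-\{a\}$ and $\U-\{d_j\}$. The premises $f_P$, $g_j$, and $r_*$ give
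\[
\alpha>\rho\Pr[P\subseteq Z],\qquad\beta_j>\rho\alpha,\qquad1>\rho\sum_j\beta_j .
\]
Hence $\Pr[P\subseteq Z]<1/(\rho^3M)$ for each $P\in\Forb$. So a random main set includes an illegal set with probability less than $1/(nq)$.

If $G$ had no proper coloring, the expectation of $|Z\cap N|$ would therefore be less than $(np-1)+nq/(nq)=np$. But the premises $r_e$ give $\Pr[e\in Z]>p/q$ for each of the $nq$ elements $e$, so this expectation exceeds $np$. Hence $G$ has a proper coloring.
\end{proof}

\begin{cor}\label{member}
For every fixed rational $\gamma\in(0,1)$, given a list $\R$ of nontrivial rules and $r\in\R$, it is NP-complete to decide whether $r\in\R^\sharp$.
\end{cor}

\begin{proof}
Membership in $\R^\sharp$ is a failure of entailment, so the problem is in NP. For hardness, let $\R$ consist of the premises and the conclusion $r$ of the last reduction. The rule $r$ differs from all the premises, because it alone mentions every item. So $r\in\R^\sharp$ exactly when the graph is colorable.
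\end{proof}

\section{Discussion}

Moving from one premise to arbitrarily many preserves the existence of a canonical basis of minimum size, and may shrink that basis exponentially. It does not preserve the simple calculi of \cite{Bal}. Theorem~\ref{nocalculus} excludes schemes of bounded arity. Moreover, unless $\mathrm{NP}=\mathrm{coNP}$, Theorem~\ref{complexity} excludes, at each rational threshold, any sound and complete system whose proofs have polynomial length and can be checked in polynomial time.

There is no conflict between Corollaries~\ref{compute} and~\ref{member}: the former receives the whole closure lattice, and the latter only a list of rules. The lattice must include the infrequent closed sets, since they may occur in refutations. We do not know whether the basis of the frequent rules of a dataset can be computed in polynomial time from the frequent closures alone. Also, Theorem~\ref{gap} concerns specially built datasets, and we have made no experiments on the savings in real ones.

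Finally, our reductions use rules whose length grows with the instance. It would be interesting to know the complexity of entailment when each premise mentions a bounded number of items, as is common in practice.

\end{document}
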